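\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ring}[1]{\mathsf{#1}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\Der}{\operatorname{\mathsf{Der}}}
\newcommand{\SDer}{\operatorname{\mathsf{Der}}_{\mathrm{sym}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Diff}{\operatorname{\mathsf{Diff}}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\id}{\mathsf{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
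\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Quantization of Courant Algebroids over Singular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantization of Courant algebroids over an arbitrary commutative algebra in characteristic zero. The Rothstein algebra, which Keller and Waldmann quantized when the derivations form a finitely generated projective module, can fail to have any star product, already over an irreducible surface. A canonical enlargement of it controls the same deformation problem and always has a filtered quantization. Over a normal variety every Courant algebroid has a Dirac generating operator, and normality cannot be omitted.
\end{abstract}

\tableofcontents

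\section{Introduction}

A Courant algebroid on a manifold can be encoded in one cubic element of a graded Poisson algebra of degree $-2$, see \cite{Roy02}. With a view to the singular quotients arising in reduction, Keller and Waldmann \cite{KW} carried this description over to commutative algebra; see also Roytenberg \cite{Roy09}. To a module $\E$ with inner product over a commutative algebra $\A$ they attach two Poisson algebras: a complex $\CC^\bullet(\E)$ of multilinear maps, and the Rothstein algebra $\RR^\bullet(\E)\subseteq\CC^\bullet(\E)$. Both control the formal deformations of Courant structures. Following Bordemann \cite{Bor}, they then construct a star product on $\RR^\bullet(\E)$ and propose two notions of a quantized Courant structure, in which the square of the cubic element has to be zero or central. This part of their theory requires $\Der(\A)$ to be finitely generated and projective. For varieties the Lipman--Zariski conjecture predicted that this forces smoothness. Although a counterexample has been announced \cite{OAI}, the hypothesis excludes the usual singular quotients.

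In the smooth case more is known. Alekseev and Xu \cite{AX} and \v{S}evera \cite{Sev} described Courant algebroids by Dirac generating operators. Gr\"utzmann, Michel and Xu \cite{GMX} quantized the Rothstein algebra by differential operators on a spinor bundle and showed that each Courant structure lifts to a unique skew-symmetric Dirac generating operator. For smooth admissible symplectic supervarieties, Xiao \cite{Xiao} classified the quantizations and related them to those of the underlying even variety. All these results depend on smoothness.

In this work we drop the hypothesis on $\A$. Our main result, Theorem~\ref{thm:main}, holds for all $\A$ and $\E$. It says that the filtered quantizations of any Poisson algebra between $\RR^\bullet(\E)$ and $\CC^\bullet(\E)$ are in bijection with those of a Poisson algebra of symmetric multiderivations of $\A$. Thus the module $\E$ drops out of the problem, and neither a spinor module nor a connection on $\Der(\A)$ is needed. Applied to the differential operators on $\A$, this gives a canonical Poisson algebra
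\[
\RR^\bullet(\E)\subseteq\QQ^\bullet(\E)\subseteq\CC^\bullet(\E)
\]
which controls the same deformation problem and is \emph{always} quantizable. Over a ground field the result is a star product. Under the hypothesis of \cite{KW} the three algebras coincide and the existence theorem proved there is recovered.

One would prefer to quantize $\RR^\bullet(\E)$ or $\CC^\bullet(\E)$ itself for every $\A$. We prove that both are impossible (Theorem~\ref{thm:nogo}). Over the cusp $\CC^\bullet(\E)$ can have no star product at all, homogeneous or not, and the same happens to $\RR^\bullet(\E)$ over an irreducible surface with one singular point. The second example gives a finitely generated Poisson \emph{domain} without deformation quantization, whereas the classical examples of Mathieu \cite{Mat} are non-reduced. Our surface is not normal, and we do not know whether $\RR^\bullet(\E)$ is always quantizable over normal varieties.

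For the Courant structures themselves we obtain a Dirac generating operator over every normal affine variety, and with it a necessary and sufficient condition for each of the two notions of quantization (Theorem~\ref{thm:dirac}). Normality cannot be dropped: over a suitable integral threefold there is a Courant algebroid with no Dirac generating operator in any filtered quantization.

In Section~\ref{sec:sub} we describe the Poisson algebras between $\RR^\bullet(\E)$ and $\CC^\bullet(\E)$. Section~\ref{sec:cliff} contains the construction of their quantizations, and Section~\ref{sec:nogo} the two counterexamples. Courant structures are quantized in Section~\ref{sec:courant}. In Section~\ref{sec:LR} we extend the theorem of \cite{KW} on Lie-Rinehart pairs to arbitrary $\A$.

\section{The Poisson Subalgebras of $\CC^\bullet(\E)$}\label{sec:sub}

Throughout, $\ring R\supseteq\mathbb Q$ is a commutative ring and $\A$ is a commutative unital $\ring R$-algebra. The $\A$-module $\E$ is finitely generated and projective. It carries a symmetric bilinear form $\SP{\cdot,\cdot}$ which identifies it with its dual and is full, i.e.\ its values generate the unit ideal. We fix $e_i,e^i\in\E$ with $x=\sum_i\SP{e^i,x}e_i$ for all $x$. Unadorned tensor products are over $\A$, and square brackets of operators are graded commutators.

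We recall from \cite[Sects.~3--5]{KW} what we need. One has $\CC^0(\E)=\A$ and $\CC^1(\E)=\E$. For $r\ge2$, $\CC^r(\E)$ consists of the $\ring R$-multilinear maps $C:\E^{r-1}\to\E$ for which there is a multilinear $\sigma_C:\E^{r-2}\to\Der(\A)$ such that $\omega(x_1,\dots,x_r)=\SP{C(x_1,\dots,x_{r-1}),x_r}$ satisfies
\begin{equation}\label{eq:C}
\omega(\dots,x_i,x_{i+1},\dots)+\omega(\dots,x_{i+1},x_i,\dots)
=\sigma_C(x_1,\dots,\hat x_i,\hat x_{i+1},\dots,x_r)\SP{x_i,x_{i+1}}
\end{equation}
for $1\le i<r$. The sum $\CC=\CC^\bullet(\E)$ is a graded Poisson algebra of degree $-2$ with $\{x,y\}=\SP{x,y}$ and $\{C,x\}=C(x,\dots)$. In particular, an element of positive degree is determined by its brackets with $\E$. The Courant structures on $\E$ are the $m\in\CC^3$ with $\{m,m\}=0$.

Let $\SDer(\A)$ be the algebra of symmetric multiderivations with the shuffle product and the Schouten bracket, normalized by $\{X,a\}=X(a)$. Let $\Sym_\A\Der(\A)$ be its subalgebra generated by $\A$ and $\Der(\A)$. The Rothstein algebra $\RR=\Sym_\A\Der(\A)\otimes\Lambda\E$ is isomorphic to the Poisson subalgebra of $\CC$ generated by the degrees $\le2$, and we identify the two. A graded Poisson subalgebra $\PP$ with $\RR\subseteq\PP\subseteq\CC$ will be called \emph{intermediate}.

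Instead of a connection we use a formal parallel transport. Number the factors of $\A\otimes_{\ring R}\dots\otimes_{\ring R}\A$ by $0,\dots,n$. Let $I$ be the kernel of the multiplication and $\hat\A_n$ the $I$-adic completion. Subscripts indicate the factors on which an object lives: $\E_i$ is the extension of $\E$ to $\hat\A_n$ through the $i$-th factor, and $x_i$ is the image of $x\in\E$. The power series below are finite modulo each power of $I$. They will only act on modules in which every element is killed by some power of $I$.

\begin{lemma}\label{lem:g}
There is an isometry $g_{01}:\E_1\to\E_0$ over $\hat\A_1$ which is the identity modulo $I$ and satisfies $g_{10}=g_{01}^{-1}$.
\end{lemma}
\begin{proof}
The map $h_{01}(x_1)=\frac12\sum_i\big(\SP{e^i,x}_1(e_i)_0+\SP{e_i,x}_1(e^i)_0\big)$ is the identity modulo $I$, and its adjoint is $h_{10}$. Put $g_{01}=h_{01}(h_{10}h_{01})^{-1/2}$. This is an isometry, and its adjoint is $(h_{10}h_{01})^{-1/2}h_{10}=h_{10}(h_{01}h_{10})^{-1/2}=g_{10}$.
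\end{proof}

We fix such a $g$. Writing $da=a_1-a_0\in I/I^2$, the congruence $g_{01}(x_1)\equiv x_0+\nabla x$ modulo $I^2$ defines a metric connection $\nabla:\E\to\E\otimes I/I^2$. We call a basis of $\E$ \emph{constant} if its Gram matrix is an invertible matrix over $\ring R$. If one is given, we take $g$ to be the identity in this basis.

\begin{lemma}\label{lem:car}
Let $M$ be an $\A$-module with odd $\A$-linear operators $\epsilon_x,\iota_x$, depending $\A$-linearly on $x\in\E$, such that
\[
[\epsilon_x,\epsilon_y]=0=[\iota_x,\iota_y],\qquad[\iota_x,\epsilon_y]=\SP{x,y}.
\]
Then the $\epsilon_x$ induce an isomorphism $\Lambda\E\otimes M_h\to M$, where $M_h=\bigcap_x\ker\iota_x$. The projection $\pi$ onto $M_h$ is a polynomial in $\sum_i\epsilon_{e_i}\iota_{e^i}$ which does not depend on $M$.
\end{lemma}
\begin{proof}
The relations make $M$ a module over the Clifford algebra of the hyperbolic module of $\E$, which is $\End_\A(\Lambda\E)$, see \cite[Chap.~IV]{Knus}. By Morita theory $M=\Lambda\E\otimes M'$, with the operators acting on the first factor. Hence $M'=M_h$, and $\sum_i\epsilon_{e_i}\iota_{e^i}$ acts as $k$ on $\Lambda^k\E\otimes M'$.
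\end{proof}

\begin{definition}[Poisson algebra over $\E$]
A Poisson algebra over $\E$ is a non-negatively graded Poisson algebra $\PP$ of degree $-2$ with $\PP^0=\A$, $\PP^1=\E$ and $\{x,y\}=\SP{x,y}$.
\end{definition}

On such an algebra the operators $j_x=\{x,\cdot\}$ and $j_a=\{a,\cdot\}$ are $\A$-linear and satisfy
\begin{equation}\label{eq:j}
[j_x,j_y]=j_{\SP{x,y}},\qquad [j_x,j_a]=[j_a,j_b]=0,\qquad j_{ab}=aj_b+bj_a,\qquad j_xy=\SP{x,y}.
\end{equation}
Let $\epsilon_x$ be multiplication by $x$, and put
\begin{equation}\label{eq:iota}
\iota_x=j_x-\sum_l\epsilon_{y_l}j_{a_l}\qquad\text{if}\qquad\nabla x=\sum_l y_l\otimes da_l .
\end{equation}
For $\varphi\in\PP^{2p}$ define the \emph{symbol} $\sigma(\varphi)\in\SDer^p(\A)$ by $\sigma(\varphi)(a_1,\dots,a_p)=\{\dots\{\varphi,a_1\},\dots,a_p\}$.

\begin{proposition}\label{prop:over}
Let $\PP$ be a Poisson algebra over $\E$.
\begin{enumerate}
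\item The formula $\Phi(\varphi)(x_1,\dots,x_{r-1})=\{\dots\{\varphi,x_1\},\dots,x_{r-1}\}$ defines a Poisson homomorphism $\Phi:\PP\to\CC$ which is the identity in degrees $0$ and $1$.
\item As a graded algebra, $\PP=\Lambda\E\otimes\PP_h$.
\item The symbol is a Poisson homomorphism $\PP^{\mathrm{even}}\to\SDer(\A)$ which vanishes on $\E\wedge\PP^{\mathrm{odd}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The relations \eqref{eq:j} give \eqref{eq:C} for $\Phi(\varphi)$, with $\sigma_{\Phi(\varphi)}(x_1,\dots,x_{r-2})a=\{\{\dots\{\varphi,x_1\},\dots,x_{r-2}\},a\}$. By construction $\Phi$ commutes with $j_x$, and hence by fullness with $j_a$. It therefore preserves products and brackets with values in degree $0$. In positive degree one takes the bracket with $x\in\E$ and uses induction, by the Leibniz rule and the Jacobi identity.

Since $j_{ax}=aj_x+\epsilon_xj_a$, the derivation $\iota_x$ depends $\A$-linearly on $x$. Clearly $[\iota_x,\epsilon_y]=\SP{x,y}$. The operator $j_a$ depends $\A$-linearly on $da$, and $[\iota_x,\iota_y]$ is the operator belonging to the one-form $d\SP{x,y}-\SP{\nabla x,y}-\SP{x,\nabla y}=0$. So Lemma~\ref{lem:car} gives the second part. The third follows by distributing the derivations $\{\cdot,a_i\}$ over a product or a bracket and keeping the terms in which no factor has negative degree.
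\end{proof}

\begin{theorem}\label{thm:structure}
The symbol restricts to an isomorphism of algebras $\CC_h\to\SDer(\A)$, so that
\[
\CC\cong\Lambda\E\otimes\SDer(\A).
\]
Every graded Poisson subalgebra $\PP\subseteq\CC$ containing $\A$ and $\E$ corresponds to $\Lambda\E\otimes\Ss$, where $\Ss=\sigma(\PP^{\mathrm{even}})$. In particular, $\PP$ is determined by its \emph{symbol algebra} $\Ss$.
\end{theorem}
\begin{proof}
We show by induction on the degree that a homogeneous $\varphi\in\CC_h$ vanishes if it is odd or has zero symbol. This is clear in degrees $0$ and $1$. In higher degree $j_a\varphi$ is an element of the same kind, since $j_a$ commutes with $\iota_x$. So $j_a\varphi=0$ for all $a$. Then $j_x\varphi=\iota_x\varphi=0$ for all $x$, and $\varphi=0$.

For surjectivity consider $M=\Lambda\E\otimes\SDer(\A)$. Let $\iota_x$ be the contraction, put $j_a=\id\otimes\{a,\cdot\}$, and define $j_x$ by \eqref{eq:iota}. Metricity of $\nabla$ gives \eqref{eq:j}. The construction of $\Phi$ used only these relations, so we get a map $\Phi:M\to\CC$ commuting with all $j_x$ and $j_a$. Thus $\sigma(\Phi(1\otimes s))=s$, and $\sigma(\CC^{\mathrm{even}})=\sigma(\CC_h)$ by Proposition~\ref{prop:over}. The last assertion follows from the same proposition, as $\PP_h=\PP\cap\CC_h$.
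\end{proof}

\begin{remark}\label{rem:structure}
The symbol algebra of $\RR$ is $\Sym_\A\Der(\A)$. Hence the condition $\Sym_\A\Der(\A)=\SDer(\A)$, shown in \cite[Sect.~5]{KW} to imply $\RR=\CC$, is also necessary. For the associated graded algebra of $\CC$ under finiteness conditions compare \cite{Roy09}. All intermediate algebras agree in degrees $\le3$, so they have the same Courant structures, the same formal deformations and the same equivalences between them.

If $\E$ has a constant basis of length $n$, then $\PP_h$ is the Poisson centralizer of the basis, and $\PP=\Lambda(\ring R^n)\otimes_{\ring R}\Ss$ as Poisson algebras.
\end{remark}

\section{Clifford Construction for $\QQ^\bullet(\E)$}\label{sec:cliff}

A \emph{star product} on a graded Poisson algebra $\PP$ is an associative, parity preserving, $\ring R[[\lambda]]$-bilinear deformation $\star$ of the product with $[\varphi,\psi]_\star=\lambda\{\varphi,\psi\}+O(\lambda^2)$. It is \emph{homogeneous} if it preserves the degree when $\lambda$ is given degree $2$. The star products of \cite{KW} are homogeneous. We work with the following equivalent of this notion, which involves no choice of splitting.

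\begin{definition}[Filtered quantization]\label{def:filt}
\begin{enumerate}
\item A filtered quantization of an intermediate algebra $\PP$ is a $\mathbb Z_2$-graded unital $\ring R$-algebra $\UU$ whose even and odd parts are the unions of chains $\A=\UU^0\subseteq\UU^2\subseteq\cdots$ and $\E=\UU^1\subseteq\UU^3\subseteq\cdots$. We require $\UU^r\UU^s\subseteq\UU^{r+s}$ and $[\UU^r,\UU^s]\subseteq\UU^{r+s-2}$, and that $\gr\UU=\bigoplus_r\UU^r/\UU^{r-2}$ is a Poisson algebra over $\E$ which $\Phi$ maps isomorphically onto $\PP$.
\item Let $\Ss\subseteq\SDer(\A)$ be a graded Poisson subalgebra containing $\A$ and $\Der(\A)$. A filtered quantization of $\Ss$ is a unital $\ring R$-algebra $U$ which is the union of a chain $\A=U_0\subseteq U_1\subseteq\cdots$. We require $U_pU_q\subseteq U_{p+q}$ and $[U_p,U_q]\subseteq U_{p+q-1}$, and that $P\mapsto[\dots[P,a_1],\dots,a_p]$ identifies $U_p/U_{p-1}$ with $\Ss^p$.
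\end{enumerate}
Isomorphisms respect the filtrations and fix $\A$ and, in the first case, $\E$.
\end{definition}

Setting $\lambda=1$ in a homogeneous star product gives a filtered quantization. Conversely, an $\ring R$-linear splitting of the filtration turns a filtered quantization into a homogeneous star product. Such a splitting exists if $\ring R$ is a field or if all $\PP^r$ are projective over $\A$.

Let $\Cl$ be the Clifford algebra of $\E$, with $xy+yx=\SP{x,y}$. Let $q:\Lambda\E\to\Cl$ be the antisymmetrization isomorphism and $\Cl^k=q(\Lambda^k\E\oplus\Lambda^{k-2}\E\oplus\cdots)$. The isometry $g_{01}$ extends to $\Cl_1\to\Cl_0$. The transport $g$ is not flat, but its holonomy around an infinitesimal triangle has a canonical lift to the Clifford algebra. For an isometry $\gamma$ of $\E_0$ with $\gamma\equiv\id$ modulo $I$ put
\[
\tilde\gamma=\exp\Big(\tfrac12\sum_i(\log\gamma)(e_i)\,e^i\Big)\in\Cl_0 .
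\]
Over $\hat\A_2$ define $\gamma_{012}=g_{01}g_{12}g_{20}$ and $\phi_{012}=\tilde\gamma_{012}$.

\begin{lemma}\label{lem:phi}
For $c\in\Cl_2$ we have
\begin{align}
\phi_{012}\,g_{02}(c)&=g_{01}g_{12}(c)\,\phi_{012},\label{eq:phi1}\\
\phi_{012}\,\phi_{023}&=g_{01}(\phi_{123})\,\phi_{013},\label{eq:phi2}\\
g_{02}(\phi_{210}^{-1})&=\phi_{012}.\label{eq:phi3}
\end{align}
Moreover, $\log\phi_{012}\in I_{01}I_{12}\Cl^2_0$ modulo every power of $I$, where $I_{ij}$ is generated by the $a_j-a_i$.
\end{lemma}
\begin{proof}
The map $\xi\mapsto\tilde\xi=\frac12\sum_i\xi(e_i)e^i$ is the usual Lie homomorphism $\mathfrak{so}(\E_0)\to q(\Lambda^2\E_0)$. It is natural under isometries and satisfies $[\tilde\xi,x]=\xi x$. So conjugation by $\tilde\gamma$ is $\gamma$, and $\gamma\mapsto\tilde\gamma$ is a group homomorphism by the Baker--Campbell--Hausdorff formula. This gives \eqref{eq:phi1}. The other two identities are the lifts of
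\[
\gamma_{012}\gamma_{023}=g_{01}\gamma_{123}g_{10}\,\gamma_{013},\qquad g_{02}\gamma_{210}^{-1}g_{20}=\gamma_{012}.
\]
Finally, $\gamma_{012}$ is the identity modulo $I_{01}$ and modulo $I_{12}$. The ring $\hat\A_2$ is the limit of the rings $(\A\oplus I/I^n)\otimes(\A\oplus I/I^n)$, with $I$ here taken in two factors, and in each of them $I_{01}\cap I_{12}=I_{01}I_{12}$.
\end{proof}

Let $U=\bigcup_pU_p$ be a filtered $\A$-bimodule with $IU_p\subseteq U_{p-1}$ and $U_{-1}=0$. Then $U^{\otimes n}$ is an $\hat\A_n$-module, the $i$-th factor of $\hat\A_n$ acting behind the $i$-th copy of $U$. Hence $\Cl\otimes U^{\otimes n}=\Cl_0\otimes_{\hat\A_n}U^{\otimes n}$, and we write its elements as sums of terms $c\cdot w$. Given a bimodule map $\mu:U\otimes U\to U$, define a product on $U^\E=\Cl\otimes U$ by
\begin{equation}\label{eq:prod}
(c\cdot P)(c'\cdot P')=(\id\otimes\mu)\big(c_{01}\,g_{01}(c'_{12})\,\phi_{012}\cdot(P\otimes P')\big).
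\end{equation}
Here $c,c'$ may have coefficients in $\hat\A_1$. The formula is balanced over $\hat\A_1$ in both arguments.

\begin{lemma}\label{lem:assoc}
The product \eqref{eq:prod} is associative if and only if $\mu$ is.
\end{lemma}
\begin{proof}
The two triple products of $c\cdot P$, $c'\cdot P'$, $c''\cdot P''$ are obtained by applying $\mu(\mu\otimes\id)$ and $\mu(\id\otimes\mu)$ to $P\otimes P'\otimes P''$ with the respective coefficients
\[
c\,g_{01}(c')\,\phi_{012}\,g_{02}(c'')\,\phi_{023}
\qquad\text{and}\qquad
c\,g_{01}\big(c'\,g_{12}(c'')\,\phi_{123}\big)\,\phi_{013}.
\]
By \eqref{eq:phi1} and \eqref{eq:phi2} both coefficients equal $c\,g_{01}(c')\,g_{01}g_{12}(c'')\,\phi_{012}\phi_{023}$. This proves one direction. Since $\phi_{012}\phi_{023}$ is invertible, the elements to which the two maps are applied span $\Cl\otimes U^{\otimes3}$, which proves the other.
\end{proof}

\begin{proposition}\label{prop:up}
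If $U$ is a filtered quantization of $\Ss$, then $U^\E$, filtered by $\sum_{k+2p=r}\Cl^k\otimes U_p$, is a filtered quantization of an intermediate algebra with symbol algebra $\Ss$.
\end{proposition}
\begin{proof}
The element $1\in U$ is killed by $I$, and $\phi_{012}\equiv1$ modulo $I_{01}$ and modulo $I_{12}$. So $1\otimes1$ is a unit and $\Cl\otimes1$ is a subalgebra. Each of $I_{01}$, $I_{12}$ lowers the filtration degree by $2$. Therefore replacing $g_{01}(c')$ by $c'$ in \eqref{eq:prod} changes the product only by terms of lower degree. By Lemma~\ref{lem:phi} the $j$-th term of the exponential series of $\phi_{012}$ changes the degree by at most $2j-4j$. Thus the product is filtered, and $\gr U^\E=\Lambda\E\otimes\Ss$ as algebras. This algebra is graded commutative, so commutators lower the degree by $2$, and it is a Poisson algebra over $\E$.

For $P\in U$ we have $Px=g_{01}(x_1)\cdot P$. Passing to $\gr U^\E$ gives $\{P,x\}=\sum_ly_l\{P,a_l\}$ in the notation of \eqref{eq:iota}, that is, $\iota_x$ vanishes on $1\otimes\Ss$. Hence $(\gr U^\E)_h=1\otimes\Ss$, and the symbol on it is the inclusion into $\SDer(\A)$. As $\Phi$ commutes with $\epsilon_x$, $\iota_x$ and $\sigma$, Theorem~\ref{thm:structure} shows that it is injective with image $\Lambda\E\otimes\Ss$.
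\end{proof}

\begin{proposition}\label{prop:down}
Let $\UU$ be a filtered quantization of an intermediate algebra $\PP$ with symbol algebra $\Ss$. Then there is a filtered quantization $U$ of $\Ss$ with $\UU\cong U^\E$, and it is unique up to isomorphism.
\end{proposition}
\begin{proof}
Since $I\UU^r\subseteq\UU^{r-2}$, the algebra $\Cl_0$ acts on $\UU$ from the left and $\Cl_1$ from the right. For $P$ of parity $|P|$ put
\[
\hat\iota_xP=xP-(-1)^{|P|}P\cdot g_{10}(x_0),\qquad\hat\epsilon_xP=xP-\tfrac12\hat\iota_xP .
\]
These operators commute with $\hat\A_1$ and depend left $\A$-linearly on $x$. Because $g_{10}$ is an isometry, they satisfy the relations of Lemma~\ref{lem:car}. From $g_{10}(x_0)\equiv x_1-\nabla x$ modulo $I^2$ we see that $\hat\iota_x$ lowers the filtration by one and induces $\iota_x$ on $\PP$. Then $\hat\epsilon_x$ raises it by one and induces $\epsilon_x$. Consequently the idempotent $\pi$ of Lemma~\ref{lem:car} preserves the filtration of $\UU$ and induces the projection $\PP\to\PP_h$. Its image $U$ is a sub-bimodule with $\gr U=\PP_h$. In particular $U$ is even, and
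\[
U=\{P\in\UU^{\mathrm{even}}\mid P\cdot c=g_{01}(c)\cdot P\text{ for all }c\in\Cl_1\}.
\]
Put $U_p=U\cap\UU^{2p}$. The multiplication $\Cl\otimes U\to\UU$ is a filtered isomorphism, since it induces $\Lambda\E\otimes\PP_h\cong\PP$.

Let $\mathsf m:\Cl\otimes U\otimes U\to\UU$ be the multiplication, and put $\mu(w)=\mathsf m(\phi_{012}^{-1}\cdot w)$ for $w\in U\otimes U$. For $c\in\Cl$, equation \eqref{eq:phi1} gives
\[
\mu(w)\,c=\mathsf m\big(\phi_{012}^{-1}\,g_{01}g_{12}(c)\cdot w\big)=\mathsf m\big(g_{02}(c)\,\phi_{012}^{-1}\cdot w\big).
\]
So $\mu$ takes values in $U$. It is a bimodule map, and $\mathsf m(z\cdot w)=(\id\otimes\mu)(z\phi_{012}\cdot w)$ for all $z\in\Cl_0$. Thus the product of $\UU$ is \eqref{eq:prod}, and $\mu$ is associative by Lemma~\ref{lem:assoc}. By Lemma~\ref{lem:phi}, $\mu(P\otimes P')$ agrees with $PP'$ up to lower order, and exactly if one factor is in $\A$. Hence $(U,\mu)$ is a filtered quantization of $\Ss$.

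This construction is compatible with isomorphisms of $\UU$. Applied to an algebra $V^\E$ it returns $1\otimes V$ with its original product. This proves uniqueness.
\end{proof}

Let $\Diff(\A)$ be the algebra of differential operators on $\A$ in the sense of Grothendieck, filtered by the order. By its definition it is a filtered quantization of a Poisson subalgebra $\gr\Diff(\A)\subseteq\SDer(\A)$ containing $\A$ and $\Der(\A)$.

\begin{definition}[The algebra $\QQ^\bullet(\E)$]
We denote by $\QQ=\QQ^\bullet(\E)$ the intermediate algebra with symbol algebra $\gr\Diff(\A)$.
\end{definition}

It exists by Proposition~\ref{prop:up}, and by Theorem~\ref{thm:structure} it depends on no choices. Combining the two propositions we arrive at the main theorem.

\begin{theorem}\label{thm:main}
Let $\A$ and $\E$ be arbitrary.
\begin{enumerate}
\item For every intermediate algebra $\PP$ with symbol algebra $\Ss$, the map $U\mapsto U^\E$ is a bijection between the isomorphism classes of filtered quantizations of $\Ss$ and those of $\PP$.
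\item The Poisson algebra $\QQ^\bullet(\E)$ controls the formal deformations of Courant structures on $\E$, and $\Diff(\A)^\E$ is a filtered quantization of it. If $\ring R$ is a field, then $\QQ^\bullet(\E)$ carries a homogeneous star product.
\end{enumerate}
\end{theorem}

\begin{remark}
Any other transport has the form $g'=\beta g$ with an isometry $\beta\equiv\id$. Since $\beta_{01}\,(g_{01}\beta_{12}g_{10})\,\gamma_{012}=\gamma'_{012}\beta_{02}$, the map $c\cdot P\mapsto c\tilde\beta\cdot P$ is an isomorphism from the algebra built with $g'$ to the one built with $g$. If $\E$ has a constant basis of length $n$, then $U^\E=\Cl(\ring R^n)\otimes_{\ring R}U$ as algebras.
\end{remark}

\begin{example}
If $\Der(\A)$ is finitely generated and projective, then $\SDer(\A)$ is its symmetric algebra. So $\RR=\QQ=\CC$ consists of projective modules, and we recover the existence of a star product from \cite[Sect.~6]{KW} for every $\ring R$.

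For the quotient $Y/\!/G$ of a smooth irreducible complex affine variety by a $2$-large action of a reductive group, Fu and Liu \cite{FL} prove that every symmetric tensor on the smooth locus is the symbol of a differential operator. This means $\QQ=\CC$, so over such quotients the whole complex $\CC^\bullet(\E)$ has a star product.
\end{example}

\section{Obstructions for $\RR^\bullet(\E)$ and $\CC^\bullet(\E)$}\label{sec:nogo}

In this section $\ring R=\Bbbk$ is a field of characteristic zero. Star products are not assumed to be homogeneous or differential. We first remove the odd variables.

\begin{lemma}\label{lem:odd}
Suppose that $\E$ has an orthonormal basis. If an intermediate algebra has a star product, then so has its symbol algebra.
\end{lemma}
\begin{proof}
Let $e$ be a basis vector. Then $e\star e=\frac\lambda2w$, where $w\equiv1$ modulo $\lambda$ and $w$ commutes with $e$. So $\hat e=e\star w^{-1/2}$ has square $\frac\lambda2$. The odd derivation $\partial=\lambda^{-1}[\hat e,\cdot]_\star$ satisfies $\partial^2=0$ and $\partial\hat e=1$. Hence $b\mapsto\partial(\hat e\star b)$ is an idempotent with image $\ker\partial$, and modulo $\lambda$ it projects onto the Poisson centralizer of $e$. Thus $\ker\partial$ gives a star product on this centralizer. Repeat this for the other basis vectors and use Remark~\ref{rem:structure}.
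\end{proof}

Both examples are semigroup algebras $\A=\Bbbk[\Gamma]$, where $\Gamma\subseteq\mathbb N^n$ is a finitely generated monoid which generates $\mathbb Z^n$, and $n\in\{1,2\}$. Denote the monomials by $\chi^u$. A linear form $\vartheta$ acts as the derivation $\chi^u\mapsto\vartheta(u)\chi^u$. Let $\ring P$ be the polynomial algebra of these forms. Multiderivations extend to the Laurent ring, so $\SDer(\A)$ is a weight-graded subalgebra of the domain $\bigoplus_w\chi^w\ring P$. As in the description of differential operators in \cite{ST},
\begin{equation}\label{eq:der}
\chi^w\vartheta\in\Der(\A)\iff\vartheta(u)=0\text{ for all }u\in\Gamma\text{ with }u+w\notin\Gamma .
\end{equation}
Let $\Ss=\bigoplus_w\Ss_w$ be $\Sym_\A\Der(\A)$ or $\SDer(\A)$. Then $\Ss_u=\chi^u\ring P$ for $u\in\Gamma$, and $\{\vartheta,s\}=\vartheta(w)s$ for $s\in\Ss_w$.

Put $\theta(u)=u$ if $n=1$ and $\theta(u)=u_1-u_2$ if $n=2$. Write $\ring P=\ring P'[\theta]$, where $\ring P'=\Bbbk$, respectively $\ring P'=\Bbbk[\eta]$ for a second linear form $\eta$. Let $T_v$ be the $\ring P'[\lambda]$-algebra automorphism of $\ring P[\lambda]$ with $T_v\theta=\theta+\theta(v)\lambda$. The next lemma attaches a polynomial to each element of definite weight in an arbitrary quantization. Since star products extend along finite field extensions, we may assume $\sqrt2\in\Bbbk$.

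\begin{lemma}\label{lem:beta}
Let $B=(\Ss[[\lambda]],\star)$. There are complete $\Bbbk[[\lambda]]$-submodules $B_w\subseteq B$ with $B_w/\lambda B_w=\Ss_w$ and $B_wB_{w'}\subseteq B_{w+w'}$, and maps $\beta:B_w\setminus\{0\}\to\ring P[\lambda]\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item If $b\in B_w$ lifts a generator of the $\ring P$-module $\Ss_w$, then $B_w=bB_0=B_0b$.
\item $\beta(bb')=T_{w'}\beta(b)\cdot\beta(b')$ for $b\in B_w$ and $b'\in B_{w'}$.
\item If $b\in B_w$ lifts $\chi^w\theta^c$, then $\beta(b)$ has degree at most $c$ in $\theta,\lambda$. It equals $1$ for $c=0$, and $\theta+\zeta\lambda$ with $\zeta\in\ring P'$ for $c=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a linear form $\nu$ which is injective on $\mathbb Z^n$. Modulo $\lambda$ the derivation $\lambda^{-1}[\nu,\cdot]_\star$ acts on $\Ss_w$ as $\nu(w)$. So it is locally finite on each $B/\lambda^jB$, and we let $B_w$ be the inverse limit of the generalized eigenspaces for $\nu(w)$. This gives the stated properties of the $B_w$, and the first part follows by successive approximation. Note that $B$ is a domain.

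Since $\{\ring P,\ring P\}=0$, we have $[B_0,B_0]\subseteq\lambda^2B_0$. Choose lifts $\hat\theta,\hat\eta\in B_0$, omitting $\hat\eta$ if $n=1$. Each element of $B_0$ has a unique expansion in the monomials $\lambda^i\hat\theta^j\hat\eta^l$, with finitely many terms for each $i$. The $N$-th power of the two-sided ideal $J=\hat\theta B_0+\lambda B_0$ consists of the expansions involving only $i+j\ge N$. As $[\hat\theta,\hat\eta]\in J^2$, the associated graded ring of the $J$-adic filtration is the commutative domain $\ring P[\lambda]$. Taking initial forms therefore gives a multiplicative map $\ini:B_0\setminus\{0\}\to\ring P[\lambda]\setminus\{0\}$.

For $u\in\Gamma$ choose a lift $z_u\in B_u$ of $\chi^u$. By the first part, $pz_v=z_v\psi_v(p)$ defines an automorphism $\psi_v$ of $B_0$. It is the identity modulo $\lambda$, and $\psi_v(\hat\theta)\equiv\hat\theta+\theta(v)\lambda$ modulo $\lambda^2$. So $\ini\psi_v(p)=T_v\ini p$. Also $z_uz_v=z_{u+v}\varepsilon$ with a unit $\varepsilon\equiv1$ modulo $\lambda$.

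Given $0\ne b\in B_w$, choose $u\in\Gamma$ with $u+w\in\Gamma$, write $bz_u=z_{u+w}p_u$, and put
\[
\beta(b)=T_{-u}\ini p_u .
\]
Multiplying $bz_u=z_{u+w}p_u$ by $z_v$ from the right shows $\ini p_{u+v}=T_v\ini p_u$ for $v\in\Gamma$. Hence $\beta(b)$ does not depend on $u$. For $u$ with $u,\,u+w',\,u+w+w'\in\Gamma$ we have $bb'z_u=z_{u+w+w'}\,p_{u+w'}\,p'_u$, which is the second part. The third follows from $p_u\equiv\hat\theta^c$ modulo $\lambda$.
\end{proof}

\begin{proposition}\label{prop:cusp}
For $\A=\Bbbk[t^2,t^3]$ the Poisson algebra $\SDer(\A)$ has no star product.
\end{proposition}
\begin{proof}
Here $\Gamma=\{0,2,3,\dots\}$. We have $\Ss_1=\chi^1\theta\,\ring P$. Moreover $\chi^{-4}\theta^3\in\Ss$, because a sum of three non-zero elements of $\Gamma$ is at least $6$. Suppose that a star product exists, and let $b_1\in B_1$ and $b\in B_{-4}$ lift $\chi^1\theta$ and $\chi^{-4}\theta^3$. For $u\in\{0,2,3,5\}$ both $u$ and $5-u$ lie in $\Gamma$, and $z_{5-u}\,b\,z_u\in B_1=B_0b_1$. By Lemma~\ref{lem:beta}, $T_u\beta(b)$ is divisible by $\beta(b_1)=\theta+\zeta\lambda$. So the non-zero polynomial $\beta(b)$, of degree at most $3$, has the four distinct factors $\theta+(\zeta-u)\lambda$. This is impossible.
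\end{proof}

For the Rothstein algebra we construct a surface on which a single relation between vector fields cannot be quantized. In $\mathbb N^2$, with $|u|=u_1+u_2$, consider
\[
e=(2,0),\qquad e'=(6,4),\qquad f=(4,1),\qquad \kappa=5e+e'=4f=(16,4).
\]
Then $\theta(e)=\theta(e')=2$ and $\theta(f)=3$. Let $\Sigma$ be the monoid generated by $e,e',f$. Comparing second coordinates shows that the two displayed expressions are the only ways of writing $\kappa$ in these generators. Put
\[
F=\{w\in\Sigma\mid \kappa-w\in\Sigma\},\qquad H=\{w\in F\mid\theta(w)>6\},\qquad\Sigma'=\Sigma\setminus H .
\]
With $s_1=(200,206)$ and $s_2=(300,306)$, so that $\theta(s_i)=-6$, define
\begin{equation}\label{eq:Gamma}
\Gamma=\{0\}\cup(s_1+\Sigma')\cup(s_2+\Sigma')\cup\{u\in\mathbb N^2\mid|u|\ge800\}.
\end{equation}
The non-zero elements have $|u|\ge406$, so $\Gamma$ is a monoid. The algebra $\Bbbk[\Gamma]$ has finite codimension in the polynomial ring in two variables. It is therefore a finitely generated domain of dimension two, singular only at the origin.

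\begin{lemma}\label{lem:surface}
For $\Gamma$ as in \eqref{eq:Gamma}, the vector fields $X=\chi^e\theta$, $X'=\chi^{e'}\theta$ and $Y=\chi^f\theta$ are derivations of $\A=\Bbbk[\Gamma]$. The part of weight $\kappa$ of $\Sym_\A\Der(\A)$ is $\ring P\,Y^4$.
\end{lemma}
\begin{proof}
We use \eqref{eq:der} throughout. Let $w\in\{e,e',f\}$ and $u\in\Gamma$ with $u+w\notin\Gamma$. Then $u=0$, or $u=s_i+v$ with $v\in\Sigma'$ and $v+w\in H$. In the second case $v\in F\setminus H$, so $\theta(v)\le6<\theta(v)+\theta(w)$. Now $v+w$ is part of one of the two expressions for $\kappa$, so $\theta(v)$ is a multiple of $\theta(w)\in\{2,3\}$. This forces $\theta(v)=6$. In both cases $\theta(u)=0$, which proves the first claim.

Let now $\chi^w\vartheta$ be any non-zero derivation. If $w_1\le-2$, then $\vartheta$ vanishes on $(0,800)$ and $(1,800)$, which is impossible. So $w_1\ge-1$, and likewise $w_2\ge-1$. For every $v\in\mathbb Z^2$ with $v_1,v_2\ge-1$ and $|v|\le20$ we have
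\begin{equation}\label{eq:local}
s_i+v\in\Gamma\iff v\in\Sigma' .
\end{equation}
Indeed, $0<|s_i+v|<800$, and $v\pm(100,100)\notin\Sigma$ because all $u\in\Sigma$ satisfy $0\le3u_2\le2u_1$. Since $s_1,s_2\in\Gamma$ are linearly independent, \eqref{eq:local} shows that $|w|\le20$ implies $w\in\Sigma$. In particular, $|w|\ge0$ always.

Suppose next that $0\ne w\in F$. Write $\kappa=w+f_1+\dots+f_r$ with generators $f_i$. Let $j\ge0$ be minimal such that $v=f_1+\dots+f_j$ satisfies $\theta(v+w)>6$. Then $v+w\in H$. If $j=0$, then $\theta(v)=0$. If $j>0$, then $\theta(v)\le6+\theta(f_j)-\theta(w)$, and $w$ is a sum of generators with the same $\theta$-value as $f_j$. In either case $\theta(v)\le6$, with equality only if $w$ is a generator. Thus $v\in\Sigma'$, and by \eqref{eq:local} the form $\vartheta$ vanishes on $s_1+v$ and $s_2+v$. So it vanishes on $(1,1)$ and is a multiple of $\theta$. Then $\theta(v)=6$. Hence $\chi^w\vartheta$ is a multiple of $X$, $X'$ or $Y$.

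Finally, consider a product of a monomial of $\A$ and of derivations of definite weights, with total weight $\kappa$. As $|\kappa|=20$, the monomial is $1$ and all the weights lie in $F$. Up to a factor in $\ring P$ the product is therefore $Y^4$ or $X'X^5=\theta^2Y^4$.
\end{proof}

\begin{proposition}\label{prop:surface}
For $\Gamma$ as in \eqref{eq:Gamma} and $\A=\Bbbk[\Gamma]$, the Poisson algebra $\Sym_\A\Der(\A)$ has no star product.
\end{proposition}
\begin{proof}
Suppose that it has one, and let $\hat X\in B_e$, $\hat X'\in B_{e'}$ and $\hat Y\in B_f$ be lifts. By Lemmas~\ref{lem:beta} and~\ref{lem:surface} we have $\hat X'\hat X^5\in B_\kappa=B_0\hat Y^4$. Applying $\beta$, we find $\zeta,\zeta_1,\zeta_2\in\ring P'$ such that
\[
\prod_{j=0}^3\big(\theta+(\zeta+3j)\lambda\big)\quad\text{divides}\quad\big(\theta+\zeta_2\lambda\big)\prod_{i=0}^4\big(\theta+(\zeta_1+2i)\lambda\big).
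\]
By unique factorization at least three of the four elements $\zeta+3j$ lie in $\zeta_1+2\mathbb Z$. Two of these have consecutive $j$, so $3\in2\mathbb Z$. This is false in characteristic zero.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let either $\A=\Bbbk[t^2,t^3]$ and $\PP=\CC^\bullet(\E)$, or $\A=\Bbbk[\Gamma]$ with $\Gamma$ as in \eqref{eq:Gamma} and $\PP=\RR^\bullet(\E)$. Then there is no $\E$ for which $\PP$ has a filtered quantization or a homogeneous star product. If $\E$ has an orthonormal basis, then $\PP$ has no star product at all.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, respectively Lemma~\ref{lem:odd}, the symbol algebra would have a star product. This contradicts Propositions~\ref{prop:cusp} and~\ref{prop:surface}.
\end{proof}

\section{Quantization of Courant Structures}\label{sec:courant}

Let $\UU$ be a filtered quantization of an intermediate algebra and $m\in\CC^3$ a Courant structure. The lifts $D\in\UU^3$ of $m$ form an affine space over $\E$. Each has $D^2\in\UU^2$, because $\{m,m\}=0$. The following notion is the algebraic form of the one in \cite{AX,GMX}.

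\begin{definition}[Dirac generating operator]
A Dirac generating operator for $m$ in $\UU$ is a lift $D\in\UU^3$ of $m$ with $D^2\in\A$.
\end{definition}

For a star product, \cite[Sect.~7]{KW} calls an odd series $\Theta=m+\lambda\Theta_1+\cdots$ a quantization of $m$ in the first sense if $\Theta\star\Theta=0$, and in the second sense if $\Theta\star\Theta$ is central.

\begin{lemma}\label{lem:senses}
Let $\UU$ come from a homogeneous star product. Then $m$ has a quantization in the first (second) sense if and only if it has a Dirac generating operator whose square is zero (central in $\UU$).
\end{lemma}
\begin{proof}
The homogeneous component of lowest degree of $\Theta$ is $m+\lambda x$ with $x\in\E$, and its square is the component of degree $6$ of $\Theta\star\Theta$. The components of a central element are central. So we may assume $\Theta=m+\lambda x$, and such elements correspond to the lifts $D$. A central element of $\UU^2$ commutes with $\E$, so its class in $\CC^2$ vanishes and it lies in $\A$.
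\end{proof}

We say that a filtered quantization $U$ of $\Ss$ is of \emph{Weyl type} if it has a filtered anti-involution $\tau$ fixing $\A$. Then $\tau$ acts on $\Ss^p$ as $(-1)^p$.

\begin{lemma}\label{lem:tau}
Such a $\tau$ extends to a filtered anti-involution of $U^\E$ which fixes $\E$. It acts as $-1$ on the graded pieces of degree $2$ and $3$.
\end{lemma}
\begin{proof}
Let $\tau$ be the reversal on $\Cl$, and put $\tau(cP)=\tau(P)\tau(c)$. The map $\tau$ reverses the order of the factors of $\hat\A_n$. From $Pc=g_{01}(c)\cdot P$ and $g_{01}g_{10}=\id$ we get $\tau(Pc)=\tau(c)\tau(P)$. Since $U^\E=\Cl\cdot U=U\cdot\Cl$, it remains to consider products of $P,P'\in U$. The reversal inverts $\phi$, so
\[
\tau(PP')=(\id\otimes\mu)\big(g_{02}(\phi_{210}^{-1})\cdot(\tau P'\otimes\tau P)\big)=\tau(P')\tau(P)
\]
by \eqref{eq:phi3}. On $\Lambda^k\E\otimes\Ss^p$ the induced map is $(-1)^{k(k-1)/2+p}$.
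\end{proof}

\begin{proposition}\label{prop:weyl}
Suppose that
\begin{enumerate}
\item[(a)] $\Der(\A)$ is finitely generated and projective, or
\item[(b)] $\ring R$ is a field and $\A$ is a finitely generated normal domain.
\end{enumerate}
Then there is a filtered quantization $U$ of Weyl type such that $a\in\A$ is central in $U^\E$ if and only if all derivations of $\A$ kill $a$.
\end{proposition}
\begin{proof}
We use differential operators on half-densities. In case (a) let $U$ be generated by $\A$ and elements $L_X$, depending $\ring R$-linearly on $X\in\Der(\A)$, with the relations
\[
[L_X,a]=X(a),\qquad[L_X,L_Y]=L_{[X,Y]},\qquad L_{aX}=aL_X+\tfrac12X(a).
\]
The relations define a Lie-Rinehart extension of $\Der(\A)$ by $\A$, which is projective as a module. The algebra $U$ is its enveloping algebra with the two units identified. By Rinehart's theorem \cite{Rin}, the associated graded of the enveloping algebra of a projective Lie-Rinehart algebra is the symmetric algebra. Hence $\gr U=\SDer(\A)$. The relations are preserved by the anti-involution $L_X\mapsto-L_X$.

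In case (b) apply this to the affine open subsets of the smooth locus $Z$ of $\operatorname{Spec}\A$. We obtain a sheaf of twisted differential operators \cite[Sect.~2]{BB}, and we let $U$ be its algebra of global sections. By normality $H^0(Z,\Sym^pT_Z)=\SDer^p(\A)$ for all $p\ge0$. So $U_0=\A$ and $\gr U\subseteq\SDer(\A)$. The global elements $L_X$ show that $\gr U$ contains $\Der(\A)$.

In both cases $U$ is generated, at least locally on $Z$, by functions and the $L_X$ with $X\in\Der(\A)$. So $a$ is central in $U$ exactly when all derivations kill it. In that case $a_1-a_0$ annihilates $U$, and hence also $U^\E$.
\end{proof}

Given the anti-involution, the proof of the next theorem is the argument of \v{S}evera \cite{Sev} and of \cite{GMX} for manifolds. Write $Z^1_m=\{x\in\E\mid\{m,x\}=0\}$.

\begin{theorem}\label{thm:dirac}
Let $\A$ and $U$ be as in Proposition~\ref{prop:weyl}, and let $m$ be any Courant structure on $\E$. Then $m$ has a unique lift $D\in U^\E$ of degree $3$ with $\tau(D)=-D$, and $f_m=D^2$ lies in $\A$. The Dirac generating operators for $m$ are exactly the $D+x$ with $x\in Z^1_m$, and
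\[
(D+x)^2=f_m+\tfrac12\SP{x,x}.
\]
Consequently, $m$ has a quantization in the first sense if and only if this function vanishes for some $x\in Z^1_m$. It has one in the second sense if and only if, for some $x\in Z^1_m$, this function is killed by all derivations of $\A$.
\end{theorem}
\begin{proof}
If $D'$ is any lift, then $D=\frac12(D'-\tau D')$ is a lift with $\tau D=-D$. It is unique because $\tau$ fixes $\E$. The element $D^2$ has degree at most $2$ and is fixed by $\tau$, so it lies in $\A$ by Lemma~\ref{lem:tau}. For $x\in\E$ we have $(D+x)^2=f_m+[D,x]+\frac12\SP{x,x}$, and the class of $[D,x]$ in degree $2$ is $\{m,x\}$. If this class vanishes, then $[D,x]\in\A$, and $\tau[D,x]=-[D,x]$ forces $[D,x]=0$. In both cases of Proposition~\ref{prop:weyl} the filtration splits, so Lemma~\ref{lem:senses} gives the rest.
\end{proof}

\begin{remark}
The same criteria hold for the Fedosov product $\star_{1/2}$ of \cite[Sect.~6]{KW}. Its graded commutators contain only odd powers of $\lambda$, so $m\star m=\lambda^3f_m$ with $f_m\in\A$, and $[m,x]_\star=\lambda\{m,x\}$.
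\end{remark}

\begin{example}
Even the second kind of quantization need not exist over a smooth base. Let $\A=\Bbbk[t]$, let $\E$ have the orthonormal basis $e_1,e_2,e_3$, and let $m=t\,e_1\wedge e_2\wedge e_3$. Then $Z^1_m=0$. In every filtered quantization the only Dirac generating operator is $t\,e_1e_2e_3$, and its square $-t^2/8$ is not central.
\end{example}

We now show that normality is essential. Let $\ring K=\Bbbk[t^3,t^4,t^5]$ and
\[
\A=\ring K+(u,v)\,\Bbbk[t,u,v].
\]
This is a finitely generated domain, and $t^2\notin\A$. Let $\mathfrak{sl}_2$ act by $\mathsf e=u\partial_v$, $\mathsf f=v\partial_u$, $\mathsf h=u\partial_u-v\partial_v$, and put $N=u\partial_u+v\partial_v$. The Casimir element $c=\mathsf h^2+2\mathsf{ef}+2\mathsf{fe}$ belongs to an invariant form $\varkappa$, and its symbol is $N^2$. Consider the $\ring K$-Lie algebra
\[
\mathfrak g=\big(\mathfrak{sl}_2\otimes_\Bbbk\ring K[s]/(s^3-t^3)\big)\oplus\ring Kz
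\]
with $z$ central and orthogonal to the first summand. It has the invariant form $\SP{\xi s^i,\xi's^j}=\varkappa(\xi,\xi')\delta_{i+j,2}$ for $0\le i,j\le2$, and $\SP{z,z}=-\frac13$. It acts on $\A$ by $\rho(\xi s^i)=t^i\xi$ and $\rho(z)=tN$.

The module $\E=\A\otimes_{\ring K}\mathfrak g$ has a constant basis $e_a\in\mathfrak g$, with dual basis $e^a$, and $\sum_a\rho(e^a)\rho(e_a)=0$ in $\SDer^2(\A)$. Define $\psi\in\Lambda^3\mathfrak g$ by $\{\{\psi,e_a\},e_b\}=[e_a,e_b]$, and put $m=\psi+\sum_ae^a\wedge\rho(e_a)$. This is an action Courant algebroid in the sense of \cite{LBM}.

\begin{proposition}\label{prop:nodirac}
The element $m$ is a Courant structure. It has no Dirac generating operator in any filtered quantization of any intermediate algebra.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:main} the quantization is $\Cl(\Bbbk^{10})\otimes_\Bbbk U$. The lifts of $m$ are the elements $D=q(\psi)+\sum_ae^a\hat\rho(e_a)$, where $\hat\rho:\mathfrak g\to U_1$ is a $\ring K$-linear lift of $\rho$. As for Kostant's cubic Dirac operator \cite{Kos}, one has $q(\psi)^2\in\ring K$ and
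\[
D^2=q(\psi)^2+\tfrac12\sum_a\hat\rho(e^a)\hat\rho(e_a)+\tfrac12\sum_{a,b}q(e^a\wedge e^b)\big([\hat\rho(e_a),\hat\rho(e_b)]-\hat\rho([e_a,e_b])\big).
\]
The right side has degree at most $2$. Taking $U=\Diff(\A)$, this shows $\{m,m\}=0$.

Suppose that $D^2\in\A$. Then $\hat\rho$ is a Lie homomorphism, and $\Omega=\sum_a\hat\rho(e^a)\hat\rho(e_a)\in\A$. We invert $t^3$ in $U$, which is possible because $[t^3,\cdot]$ is locally nilpotent. The part of order zero becomes $\A'=\Bbbk[t^{\pm1},u,v]$, and $t$ commutes with $\hat\rho(\mathfrak g)$.

For $\xi\in\mathfrak{sl}_2$ write $\hat\rho(\xi s^i)=t^i\hat\rho(\xi)+\alpha_i(\xi)$ with $\alpha_i(\xi)\in\A'$. Taking brackets with $\hat\rho(\mathfrak{sl}_2)$ shows that each $\alpha_i$ is equivariant. The remaining brackets then give $\alpha_{i+j}=t^i\alpha_j+t^j\alpha_i$, so $\alpha_i=it^{i-1}\alpha_1$. Since $s^3=t^3$, we have $\alpha_3=0$, and all $\alpha_i$ vanish. Therefore
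\[
\Omega=3t^2w,\qquad w=\hat c-\hat N^2\in\A',
\]
where $\hat c=\hat\rho(c)$ and $\hat N=t^{-1}\hat\rho(z)$ commute with each other.

The following identities use only the commutation relations of $\mathfrak{sl}_2$ with itself and with $u,v$, so they hold for the lifts:
\[
[c,u]=u(2\mathsf h+3)+4v\mathsf e,\qquad[c,v]=v(3-2\mathsf h)+4u\mathsf f,\qquad[c,[c,u]]=4uc+2[c,u]+3u .
\]
On the other hand, $\hat Nu=u(\hat N+1)$ gives $[\hat c,u]=u(2\hat N+1)$ and $[\hat c,[\hat c,u]]=u(2\hat N+1)^2$. Inserting this into the third identity yields $4u(w+1)=0$. So $w=-1$ and $\Omega=-3t^2\notin\A$, a contradiction.
\end{proof}

\section{An Example: Doubles of Lie-Rinehart Pairs}\label{sec:LR}

For one class of Courant algebroids no assumption on $\A$ is needed. Let $(\A,\LL)$ be a Lie-Rinehart pair with $\LL$ finitely generated and projective, and suppose that the canonical form on $\E=\LL\oplus\LL'$ is full. Then $\E$ acts on $M=\Lambda\LL'$ by insertion and exterior multiplication, and $\Cl=\End_\A(M)$. Let $d$ be the differential of $\LL$ on $M$. By Cartan's formulas the Courant structure of the double is the derived bracket $m(x,y)=[[d,x],y]$, as in \cite{CV,AX}. The following theorem extends \cite[Sect.~8]{KW}, where $\Der(\A)$ is finitely generated and projective.

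\begin{theorem}
For every $\A$ there is a filtered quantization of $\QQ^\bullet(\LL\oplus\LL')$ in which $m$ has a Dirac generating operator with square zero.
\end{theorem}
\begin{proof}
Put $\UU^r=0$ for $r<0$. For $r\ge0$ let $\UU^r$ consist of the $\ring R$-linear operators $P$ on $M$ of parity $r$ with $[P,x]\in\UU^{r-1}$ for all $x\in\E$. Elements of $\UU^0$ and $\UU^1$ commute with all $\SP{x,y}=[x,y]$, so by fullness they lie in $\Cl$. There $[x,\cdot]$ corresponds under $q$ to contraction with $x$, whence $\UU^0=\A$ and $\UU^1=\E$. Induction on $r+s$ gives $\UU^r\UU^s\subseteq\UU^{r+s}$ and $[\UU^r,\UU^s]\subseteq\UU^{r+s-2}$. If $P\in\UU^r$ with $r\ge2$ has $[P,\E]\subseteq\UU^{r-3}$, then $P\in\UU^{r-2}$. Hence $\Phi$ is injective on $\gr\UU$, and by Theorem~\ref{thm:structure} it suffices to determine the symbol algebra.

For $P\in\UU^{2p}$, the component $\Lambda^0\LL'\to\Lambda^0\LL'$ of $P$ is a differential operator on $\A$ of order at most $p$ with the same symbol. Conversely, let $P\in\Diff(\A)$ have order at most $p$. Choose a decomposition $\A^n=\LL'\oplus\mathcal F$ and let $P$ act on the coefficients of $\Lambda\A^n$. All $(2p+1)$-fold commutators of this operator with elements of $\E$ vanish, since each commutator lowers the filtration of $\Cl(\ring R^{2n})\otimes_{\ring R}\Diff(\A)$ by one. The projection $\Pi$ of $\Lambda\A^n$ onto $M$ commutes with $\A$ and $\E$. So $\Pi P\Pi$ lies in $\UU^{2p}$ and has the same symbol as $P$.

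Thus the symbol algebra is $\gr\Diff(\A)$, and $\UU$ is a filtered quantization of $\QQ^\bullet(\E)$. Finally, $[[d,x],y]=m(x,y)$ says that $d\in\UU^3$ lifts $m$, and $d^2=0$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AX} {\sc Alekseev, A., Xu, P.:} {\em Derived brackets and Courant algebroids}. Unpublished manuscript, 2001.

\bibitem{BB} {\sc Beilinson, A., Bernstein, J.:} {\em A proof of Jantzen conjectures}. Adv. Soviet Math. {\bf 16}, Part 1 (1993), 1--50.

\bibitem{Bor} {\sc Bordemann, M.:} {\em The deformation quantization of certain super-Poisson brackets and BRST cohomology}. In: Conf\'erence Mosh\'e Flato 1999, Math. Phys. Stud. {\bf 22}, 45--68. Kluwer, 2000.

\bibitem{CV} {\sc Cabras, A., Vinogradov, A.~M.:} {\em Extensions of the Poisson bracket to differential forms and multi-vector fields}. J. Geom. Phys. {\bf 9} (1992), 75--100.

\bibitem{FL} {\sc Fu, B., Liu, J.:} {\em Hamiltonian reductions as affine closures of cotangent bundles}. Preprint arXiv:2601.03068, 2026.

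\bibitem{GMX} {\sc Gr\"utzmann, M., Michel, J.-P., Xu, P.:} {\em Weyl quantization of degree 2 symplectic graded manifolds}. J. Math. Pures Appl. {\bf 154} (2021). arXiv:1410.3346.

\bibitem{KW} {\sc Keller, F., Waldmann, S.:} {\em Deformation theory of Courant algebroids via the Rothstein algebra}. J. Pure Appl. Algebra {\bf 219} (2015). arXiv:0807.0584.

\bibitem{Knus} {\sc Knus, M.-A.:} {\em Quadratic and Hermitian Forms over Rings}. Springer, Berlin, 1991.

\bibitem{Kos} {\sc Kostant, B.:} {\em A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}. Duke Math. J. {\bf 100} (1999), 447--501.

\bibitem{LBM} {\sc Li-Bland, D., Meinrenken, E.:} {\em Courant algebroids and Poisson geometry}. Int. Math. Res. Not. (2009), 2106--2145.

\bibitem{Mat} {\sc Mathieu, O.:} {\em Homologies associated with Poisson structures}. In: Deformation Theory and Symplectic Geometry (Ascona, 1996), 177--199. Kluwer, 1997.

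\bibitem{OAI} {\sc OpenAI:} {\em A singular normal affine surface with free tangent sheaf}. Preprint, github.com/openai/math, September 2026.

\bibitem{Rin} {\sc Rinehart, G.:} {\em Differential forms on general commutative algebras}. Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem{Roy02} {\sc Roytenberg, D.:} {\em On the structure of graded symplectic supermanifolds and Courant algebroids}. Contemp. Math. {\bf 315} (2002), 169--185.

\bibitem{Roy09} {\sc Roytenberg, D.:} {\em Courant--Dorfman algebras and their cohomology}. Lett. Math. Phys. {\bf 90} (2009), 311--351.

\bibitem{ST} {\sc Saito, M., Traves, W.~N.:} {\em Differential algebras on semigroup algebras}. Contemp. Math. {\bf 286} (2001), 207--226.

\bibitem{Sev} {\sc \v{S}evera, P.:} {\em Letters to Alan Weinstein about Courant algebroids}. arXiv:1707.00265.

\bibitem{Xiao} {\sc Xiao, H.:} {\em On deformation quantizations of symplectic supervarieties}. Preprint arXiv:2407.19450, 2024.

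\end{thebibliography}
\end{footnotesize}

\end{document}
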